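# An exact characterization of visco-energetic solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minotti gave necessary conditions, and different sufficient conditions, for a real-valued curve to be a visco-energetic solution of a rate-independent system. He assumed a $C^1$ energy and a strictly superadditive viscous correction. We prove a necessary and sufficient characterization in every finite dimension, for lower semicontinuous energies and without superadditivity. On the line, with a superadditive correction, it becomes explicit and determines exactly which values a solution can take at a jump. We show that superadditivity is the optimal hypothesis for this explicit form. We also prove a comparison principle and generic uniqueness for arbitrary loadings.

## 1. Introduction

Visco-energetic (VE) solutions were introduced by Minotti and Savaré [5] to describe the limits of the scheme
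$$U^k\in\operatorname{argmin}_z\{E(t_k,z)+\Psi(z-U^{k-1})+\delta(U^{k-1},z)\},$$
where $\Psi$ is a 1-homogeneous dissipation and $\delta$ is a viscous correction.

### Known results

Rossi and Savaré [7] characterized energetic solutions ($\delta=0$) and balanced viscosity solutions on the line. Minotti [4] treated VE solutions on the line, under the following assumptions:

- $E(t,x)=W(x)-\ell(t)x$, with $W,\ell\in C^1$ and $W'(\pm\infty)=\pm\infty$;
- $\Psi(v)=\alpha_+v^++\alpha_-v^-$;
- $\delta(x,z)>\delta(x,v)+\delta(v,z)$ for $v$ strictly between $x$ and $z$.

The last inequality is written in [4] for increasing triples and used in both orientations. In terms of the global slopes $\sigma_\pm$ defined in (3) below, his main theorem [4, Theorem 3.8] states that every VE solution satisfies:

- **(a)** $u(t)$ is stable outside the jump set;
- **(b)** $W'(u(t+))=\ell(t)\mp\alpha_\pm$ and $\sigma_\pm(t,u(t+))=0$ for all $t\in\operatorname{supp}(u')^\pm\cap[a,b)$;
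- **(c)** at a jump, $u(t)$ lies between $u(t-)$ and $u(t+)$, and on that interval $\sigma_+\le0$ (upward jump) or $\sigma_-\le0$ (downward jump).

His converse also requires stability at interior jump times, which is not necessary.

For $C^1$ energies on $\mathbb R^n$, [4, Theorem 2.12] reduces the definition to stability, a differential inclusion, and identities for the jump cost. Optimal parametrized transitions are described in [5, Theorem 3.16]. Later work treats singular limits [8], applications [6] and the case $\Psi=0$ [9]. To my knowledge, [4, Theorem 3.8] has remained the best explicit characterization.

### New results

1. **Theorem 1** is an equivalence in $\mathbb R^n$. The energy need only be lower semicontinuous and may take the value $+\infty$. No triangle-type inequality is imposed on $\delta$. The conditions involve no jump cost, transition curve or energy balance.
2. **Theorem 2** is an explicit equivalence on the line, for the same energies and weakly superadditive $\delta$. It closes the gap between the two directions of Minotti's theorem.
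3. **Theorem 3** shows that the slope condition in (c) holds for all energies if and only if $\delta$ is weakly superadditive.
4. **Theorem 4** gives comparison and generic uniqueness on the line, without convexity of the energy or monotonicity of the load.

Section 8 shows that both directions of [4, Theorem 3.8] need a correction at exceptional times. All references to [4] are to the 2016 arXiv version.

## 2. Setting and statements

Let $\Psi:\mathbb R^n\to[0,\infty)$ be convex and positively 1-homogeneous, with $\Psi(v)\ge\alpha|v|$ for some $\alpha>0$. Put $D(x,z)=\Psi(z-x)+\delta(x,z)$. A point $x$ is *stable* at time $t$ if $E(t,x)\le E(t,z)+D(x,z)$ for all $z$. We always assume:

**(H1)** $E(t,x)=W(x)+V(t,x)$ is bounded below on $[a,b]\times\mathbb R^n$. The function $W:\mathbb R^n\to(-\infty,\infty]$ is proper and lower semicontinuous (lsc). The functions $V$ and $P=\partial_tV$ are continuous.

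**(H2)** $\delta\ge0$ is continuous and vanishes on the diagonal. If $x$ is stable at some time, then $\delta(x,z)=o(|z-x|)$ as $z\to x$.

Define
$$Y(t,x)=\min_z\{E(t,z)+D(x,z)\},\qquad R=E-Y\ge0,$$
$$\rho_t(x,z)=E(t,z)+D(x,z)-Y(t,x)\ge0,\qquad M_t(x)=\{z:\rho_t(x,z)=0\}.$$
We call $\rho_t(x,z)$ the *defect* of the step from $x$ to $z$.

For bounded $x$ the minimizers lie in a fixed ball, so $Y$ is finite and continuous. Hence $R$ and $\rho$ are lsc. Stability of $x$ is equivalent to $R(t,x)=0$, and to $x\in M_t(x)$. The set of stable pairs $(t,x)$ is therefore closed, and $E=Y$ is continuous on it.

We recall the definitions of [4, 5]. A *transition* from $x$ to $y$ is a continuous map $\vartheta:A\to\mathbb R^n$, with $A\subset\mathbb R$ compact, $\vartheta(\min A)=x$ and $\vartheta(\max A)=y$. Its cost at time $t$ is
$$\operatorname{Var}_\Psi(\vartheta;A)+\sum_{(r,r')\text{ gap of }A}\delta(\vartheta(r),\vartheta(r'))+\sum_{r\in A,\ r<\max A}R(t,\vartheta(r)).$$
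Let $c_t(x,y)$ be the infimum of these costs.

A *curve* will mean a function $u:[a,b]\to\mathbb R^n$ of bounded pointwise variation with $W(u(t))<\infty$ for all $t$. Set $u(a-)=u(a)$ and $u(b+)=u(b)$. Let $J$ be the set of discontinuities of $u$, let $u'_{co}$ be the diffuse part of $u'$, and let $\nu=du'_{co}/d|u'_{co}|$. The augmented variation is
$$\mathcal V(t)=\int_{[a,t]}\Psi(\nu)\,d|u'_{co}|+\sum_{a<r\le t}c_r(u(r-),u(r))+\sum_{a\le r<t}c_r(u(r),u(r+)).$$
The curve is a *VE solution* if $u(t)$ is stable for $t\notin J$ and
$$E(t,u(t))+\mathcal V(t)=E(a,u(a))+\int_a^tP(r,u(r))\,dr\qquad(a\le t\le b).\tag{1}$$

We use the lower directional derivative
$$dE(t,x;\xi)=\liminf_{\theta\downarrow0,\ \xi'\to\xi}\frac{E(t,x+\theta\xi')-E(t,x)}{\theta}.$$

**Definition.** A compact set $K\subset\mathbb R^n$ *drains to* $y$ at time $t$ if $y\in K$ and
$$\inf_{z\in K\setminus\{v\}}\frac{\rho_t(v,z)}{|z-v|}=0\qquad\text{for every }v\in K\setminus\{y\}.\tag{2}$$

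**Theorem 1.** *A curve $u$ is a VE solution if and only if the following hold.*

- **(S)** *$u(t)$ is stable for every $t\notin J$.*
- **(F)** *$dE(t,u(t);\nu(t))+\Psi(\nu(t))=0$ for $|u'_{co}|$-almost every $t$.*
- **(J)** *At every $t\in J$, the point $u(t-)$ lies in a compact set draining to $u(t)$, and $u(t)$ lies in a compact set draining to $u(t+)$.*

Now let $n=1$, so that $\Psi(v)=\alpha_+v^++\alpha_-v^-$. Following [7, 4], define
$$\sigma_\pm(t,v)=\inf_{\pm(z-v)>0}\frac{E(t,z)+D(v,z)-E(t,v)}{|z-v|},\tag{3}$$
with $\sigma_\pm=-\infty$ if $W(v)=\infty$. Stability means $\sigma_+\ge0$ and $\sigma_-\ge0$. Consider the hypothesis

**(H3)** $\delta(x,z)\ge\delta(x,v)+\delta(v,z)$ whenever $v$ lies between $x$ and $z$.

It allows $\delta=0$.

**Theorem 2.** *Let $n=1$ and assume (H3). A curve $u$ is a VE solution if and only if it satisfies (S) and (F) and, at every $t\in J$, we have $u(t-)\ne u(t+)$ and the following hold. We state them for $u(t-)<u(t+)$; for a downward jump take their mirror images, with $\sigma_-$ in place of $\sigma_+$.*

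- **(J1)** *$u(t-)\le u(t)\le u(t+)$, and $\sigma_+(t,v)\le0$ for all $v\in[u(t-),u(t+))$.*
- **(J2)** *If $t=a$, then $M_a(u(a))$ contains a point $\ge u(a)$.*
- **(J3)** *If $t>a$, there is an infinite sequence $u(t)=y_0\ge y_1\ge\dots\ge u(t-)$ with $y_k\in M_t(y_{k+1})$ for all $k$.*

Conditions (J2) and (J3) are automatic when $u(t)$ is stable.

**Theorem 3.** *Let $n=1$. Let $\delta\ge0$ be continuous, with $\delta(x,z)=o(|z-x|)$ as $z\to x$ for every $x$. If (H3) fails, there is a time-independent energy $W\in C^\infty$, quadratic near infinity, with a VE solution that jumps across a point violating the slope condition in (J1).*

**Theorem 4.** *Let $n=1$, assume (H3), and let $P$ be locally Lipschitz in $x$, uniformly in $t$.*

1. *Let $E_1=E$ and $E_2=E-g(t)x$, where $g\in C^1$ is positive. Suppose (H1) and (H2) hold for both. If $u_i$ is a VE solution for $E_i$ and $u_1(a)\le u_2(a)$, then $u_1(t+)\le u_2(t+)$ for all $t\in[a,b)$.*
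2. *Suppose (H1) and (H2) hold for $E-\lambda x$ for all $\lambda$ in an interval. Fix an initial value. For all but countably many $\lambda$, all VE solutions for $E-\lambda x$ with this initial value have the same jump times in $[a,b)$ and coincide at all other times in $[a,b)$.*

Thus, for these $\lambda$, any theorem giving subsequential convergence of the scheme to VE solutions (as in [5]) gives convergence of the whole family at every continuity time $t<b$.

## 3. Jumps in any dimension

Fix $t$, omit it from the notation, and write $F=E(t,\cdot)$. If $F(z)<\infty$, then
$$F(v)-F(z)\ge Y(v)-F(z)\ge\alpha|z-v|-\rho(v,z).\tag{4}$$

A *chain* from $x$ to $y$ is a finite sequence $x=x_0,\dots,x_N=y$ with $N\ge1$. Taking the infimum over chains, set
$$h(x,y)=\inf\Big\{\sum_{i=1}^ND(x_{i-1},x_i)+\sum_{i=1}^{N-1}R(x_i)\Big\}.$$
Then $\Psi(y-x)\le h(x,y)\le D(x,y)$. For bounded $x,y$, nearly optimal chains stay in a fixed ball, and moving the endpoints changes only the first and last $D$-terms. Hence $h$ is continuous.

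Scilla and Solombrino [9] used a finite-chain cost when $\Psi=0$ and critical points are isolated. In our setting, finite chains always suffice.

**Lemma 5.** *If $x\ne y$, then $c(x,y)=R(x)+h(x,y)$.*

*Proof.* Let $\hat c(x,y)$ be the right side for $x\ne y$, and $0$ for $x=y$. This is the infimum of the cost over transitions with finite domain. So $c\le\hat c$, and $\hat c$ satisfies the triangle inequality. It is also lsc in $y$.

Let $\vartheta:A\to\mathbb R^n$ be a transition from $x$ to $y$ of finite cost. Let $m(r)$ be the cost of its restriction to $A\cap(-\infty,r]$. Fix $\varepsilon>0$ and call $r\in A$ *good* if
$$\hat c(x,\vartheta(r))\le(1+\varepsilon)m(r).$$
The point $\min A$ is good. The supremum $r_*$ of the good points is good, by lower semicontinuity of $\hat c$ and monotonicity of $m$. Suppose $r_*<\max A$, and put $v=\vartheta(r_*)$.

If $(r_*,r')$ is a gap of $A$, then $m(r')-m(r_*)=R(v)+D(v,\vartheta(r'))$. So $r'$ is good, a contradiction.

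Otherwise there are distinct $r_k\downarrow r_*$ in $A$. Since $\sum_kR(\vartheta(r_k))<\infty$ and $R$ is lsc, $v$ is stable. By (H2), for large $k$,
$$\hat c(v,\vartheta(r_k))\le(1+\varepsilon)\Psi(\vartheta(r_k)-v)\le(1+\varepsilon)(m(r_k)-m(r_*)).$$
So $r_k$ is good, again a contradiction.

Thus $\max A$ is good. Let $\varepsilon\to0$. ∎

Telescoping along chains gives
$$\phi(x,y):=\inf\sum_{i=1}^N\rho(x_{i-1},x_i)=F(y)+h(x,y)-Y(x).\tag{5}$$
The function $\phi$ is nonnegative and lsc, and satisfies the triangle inequality. Write $x\rightsquigarrow y$ if $x=y$ or $\phi(x,y)=0$. This relation is closed and transitive. By Lemma 5, when $F(x)<\infty$,
$$x\rightsquigarrow y\iff c(x,y)=F(x)-F(y).\tag{6}$$
By (5),
$$x\rightsquigarrow y,\ x\ne y\quad\Longrightarrow\quad F(y)+\Psi(y-x)\le Y(x).\tag{7}$$
In particular, the set $K(x,y)=\{v:x\rightsquigarrow v\rightsquigarrow y\}$ is compact.

**Lemma 6.**

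1. *Take a sequence of chains from $x$ to $y$ whose total defects tend to $0$, and a step $(p_k,q_k)$ of the $k$-th chain. A subsequence converges to some $(p,q)$ with $x\rightsquigarrow p$, $q\in M(p)$ and $q\rightsquigarrow y$.*
2. *Every sequence with $z_{k+1}\in M(z_k)$ converges to a stable point $y$, and $z_0\rightsquigarrow y$.*
3. *If $y_k\in M(y_{k+1})$ and $y_k\to p$, then $p$ is stable and $p\rightsquigarrow y_0$.*

*Proof.* Summing (4) bounds the lengths of the chains in part 1 and gives $\sum|z_{k+1}-z_k|<\infty$ in part 2. The rest follows because $\rightsquigarrow$ is closed and $\rho$ is lsc. ∎

**Proposition 7.** *Let $F(x)<\infty$. Then $x\rightsquigarrow y$ if and only if $x$ lies in a compact set draining to $y$. In that case $K(x,y)$ drains to $y$.*

*Proof.* Suppose $x\in K$ and $K$ drains to $y$. We use a perturbed minimization in the manner of Ekeland [2]. Put $\phi_0(x)=0$, and $\phi_0(v)=\phi(x,v)$ for $v\ne x$. This function is lsc, and $\phi_0(z)\le\phi_0(v)+\rho(v,z)$.

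For $\varepsilon>0$, let $v$ minimize $\phi_0+\varepsilon F$ on $K$. The minimum is finite. For $z\in K$ with $F(z)<\infty$, minimality gives $\varepsilon(F(v)-F(z))\le\rho(v,z)$. With (4) we obtain
$$\varepsilon\alpha|z-v|\le(1+\varepsilon)\rho(v,z)\qquad(z\in K).$$
By (2), $v=y$. Comparing with $x$ gives $\phi_0(y)\le\varepsilon(F(x)-\inf F)$. Letting $\varepsilon\to0$ proves $x\rightsquigarrow y$.

Conversely, suppose $x\rightsquigarrow y$, and let $v\in K(x,y)\setminus\{y\}$. Fix $0<r<|y-v|$. Take chains from $v$ to $y$ with total defect tending to $0$. Apply Lemma 6(1) to the first step that leaves the closed ball of radius $r$ about $v$. We obtain $p_r,q_r\in K(x,y)$ with
$$v\rightsquigarrow p_r,\qquad q_r\in M(p_r),\qquad|p_r-v|\le r\le|q_r-v|.$$

If $p_r=v$ for some $r$, then $z=q_r$ gives (2) at $v$. Otherwise (7) gives $F(p_r)+\Psi(p_r-v)\le Y(v)$ for all $r$. Letting $r\to0$ shows that $v$ is stable. The same inequality and (H2) then give
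$$\rho(v,p_r)\le\delta(v,p_r)=o(|p_r-v|).$$
So (2) holds at $v$. ∎

## 4. Proof of Theorem 1

Assume (S). Then $u(t-)$ is stable for $t>a$, and $u(t+)$ is stable for $t<b$. Moreover, $E(r,u(r))\to E(t,u(t\pm))$ as $r\to t\pm$ outside $J$. Taking these limits in (1) and using (6), we see that a VE solution satisfies
$$u(t-)\rightsquigarrow u(t)\rightsquigarrow u(t+)\quad\text{at every }t\in J.\tag{8}$$
By Proposition 7, (8) is equivalent to (J). It remains to prove that, under (S) and (8), the balance (1) is equivalent to (F).

**Step 1: parametrization.** We use arc length, as in [1]. Let $s(t)=t+\operatorname{Var}(u;[a,t])$, and let $Z$ be the closure of $s((a,b)\setminus J)$. The gaps of $Z$ are the intervals $(s(t-),s(t+))$ with $t\in J\cap(a,b)$. On $Z$, define 1-Lipschitz maps by $T(s(t\pm))=t$ and $U(s(t\pm))=u(t\pm)$. Every pair $(T(s),U(s))$ is stable, so
$$f(s)=E(T(s),U(s))-\int_a^{T(s)}P(r,u(r))\,dr$$
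is continuous on $Z$. Extend $T,U,f$ affinely across the gaps. By (8), $f$ is nonincreasing on each gap.

The gaps account exactly for the interior jumps of $u$ and of its variation. Hence $T$ pushes the measures $U'\,ds$ and $|U'|\,ds$ on $Z$ forward to $u'_{co}$ and $|u'_{co}|$. Since $T$ is injective on $Z$ outside a countable set, $U'=\nu(T)|U'|$ almost everywhere on $Z$.

**Step 2: $f$ is absolutely continuous.** Fix $s\in Z$ and write $(t,x)=(T(s),U(s))$. As $s'\to s$ in $Z$,
$$\begin{aligned}f(s')-f(s)&=E(t,U(s'))-E(t,x)+\int_t^{T(s')}\big[P(r,U(s'))-P(r,u(r))\big]dr\\&=E(t,U(s'))-E(t,x)+o(|s'-s|).\end{aligned}\tag{9}$$
Put $C=1+\max_{|\xi|=1}\Psi(\xi)$. Stability of $x$ and (H2) give
$$f(s')-f(s)\ge-C|s'-s|\quad\text{for }s'\in Z\text{ near }s.$$

Together with the behaviour on the gaps, this has two consequences. First, the lower left Dini derivative of $f$ is at most $C$ everywhere. By Dini's theorem, $f(s)-Cs$ is nonincreasing. Second, the upper right Dini derivative of $f$ is nowhere $-\infty$. By de la Vallée Poussin's theorem, the singular part of a continuous nonincreasing function is concentrated where its derivative is $-\infty$. So $f$ is absolutely continuous.

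**Step 3: the chain rule.** We claim that
$$f'(s)=dE(T(s),U(s);U'(s))\quad\text{for almost every }s\in Z.\tag{10}$$
By (H2), $Z$ is the union of the closed sets
$$Z_j=\{s\in Z:\ \delta(U(s),U(s)+w)\le|w|\text{ whenever }|w|\le1/j\}.$$
Almost every $s\in Z$ is therefore a density point of some $Z_j$ and a point of differentiability of $f$ and $U$. Fix such an $s$, and put $(t,x)=(T(s),U(s))$ and $\xi=U'(s)$. Letting $s'\downarrow s$ in (9) gives $f'(s)\ge dE(t,x;\xi)$.

For the reverse inequality, take any $\theta_k\downarrow0$ and $\xi_k\to\xi$, and put $z_k=x+\theta_k\xi_k$. By density, there are $s_k\in Z_j$ with $s_k=s+\theta_k+o(\theta_k)$. Then $|U(s_k)-z_k|=o(\theta_k)$. Stability of $U(s_k)$ and the definition of $Z_j$ give
$$E(T(s_k),U(s_k))\le E(T(s_k),z_k)+o(\theta_k).$$
Since $P$ is continuous and $T(s_k)-t=O(\theta_k)$, the same inequality holds with $t$ in place of $T(s_k)$. By (9),
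$$f'(s)\le\liminf_k\frac{E(t,z_k)-E(t,x)}{\theta_k}.$$
This proves (10).

**Step 4: conclusion.** At a stable point, (H2) gives $dE(t,x;\xi)+\Psi(\xi)\ge0$, with equality for $\xi=0$. So $f'+\Psi(U')\ge0$ almost everywhere on $Z$.

Fix $t>a$ and integrate $f'$ from $s(a+)$ to $s(t-)$. By (6) and (8), each jump cost in $\mathcal V(t)$ cancels the corresponding drop in energy. Hence the left side of (1) minus the right side equals
$$\int_{Z\cap(-\infty,\,s(t-)]}\big(f'+\Psi(U')\big)\,ds.$$
This vanishes for all $t$ exactly when the integrand vanishes almost everywhere on $Z$. By (10), Step 1 and positive homogeneity, that is condition (F). ∎

## 5. Proof of Theorem 2

Let $n=1$, assume (H3), and again omit the fixed time. Every statement below has a mirror image, which we use freely. Like $\delta$, the function $D$ is superadditive. So if $v$ lies between $w$ and $z$ and $F(v)<\infty$, then
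$$\rho(w,z)\ge\rho(w,v)+\big[F(z)+D(v,z)-F(v)\big].\tag{11}$$

**Lemma 8.** *Let $F(x)<\infty$, $x<y$ and $x\rightsquigarrow y$. Then:*

1. *$\sigma_+\le0$ on $[x,y)$.*
2. *$F(w)\ge F(y)+\alpha_+(y-w)$ for $w\in[x,y]$, and $\sigma_-(y)>0$.*
3. *There is no $w<y$ with $y\rightsquigarrow w$. Moreover, $K(x,y)\subset[x,y]$.*

*Proof.* (1) Let $v\in[x,y)$. We may assume $F(v)<\infty$. Put $K=K(x,y)$, and let $w$ minimize $F$ on $K\cap(-\infty,v]$. By Proposition 7, there are $z_k\in K\setminus\{w\}$ with $\rho(w,z_k)/|z_k-w|\to0$. We may assume $z_k\to z\in K$.

By (4), $F(z_k)<F(w)$ for large $k$, so $z_k>v$. Then (11) gives
$$\sigma_+(v)\le\frac{\rho(w,z_k)}{z_k-v}.$$
The right side tends to $0$ if $w=v$ or $z>v$. In the remaining case $w<v=z$, we have $v\in K$ and $\rho(w,v)=0$. Then $F(v)<F(w)$ by (4), contradicting the choice of $w$.

(2) Let $w\in[x,y)$. Stop a chain from $x$ to $y$ at its first point greater than $w$, and replace that point by $w$. By superadditivity of $D$ and subadditivity of $\Psi$, this saves at least $\alpha_+(y-w)$. Hence $h(x,w)+\alpha_+(y-w)\le h(x,y)$. Since $\phi(x,w)\ge0=\phi(x,y)$, formula (5) gives the first claim.

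In particular, $F(w)+D(y,w)-F(y)\ge\alpha_-(y-w)$ for $w\in[x,y)$. For $w<x$, (7) gives
$$F(w)+D(y,w)\ge F(w)+D(x,w)+D(y,x)\ge F(y)+\alpha_-(y-x).$$
Finally, $F$ is bounded below, so the quotient defining $\sigma_-(y)$ has lower limit at least $\alpha_-$ as $w\to-\infty$. Thus $\sigma_-(y)>0$.

(3) If $y\rightsquigarrow w$ with $w<y$, the mirror image of (1) gives $\sigma_-(y)\le0$, contradicting (2). So an upward move cannot be followed by a downward one, or vice versa. A point of $K(x,y)$ outside $[x,y]$ would produce such a reversal. ∎

We record a consequence:
$$F(x)<\infty,\ z\in M(x),\ z\ge x\quad\Longrightarrow\quad\sigma_-(z)\ge0.\tag{12}$$
Indeed, either $z=x$ is stable or Lemma 8(2) applies.

**Proposition 9.** *Let $F(x)<\infty$, let $x<y$, and let $y$ be stable. Then $x\rightsquigarrow y$ if and only if $\sigma_+\le0$ on $[x,y)$ and $M(x)$ contains a point $\ge x$.*

*Proof.* Suppose $x\rightsquigarrow y$. The slope condition is Lemma 8(1). By Proposition 7 and Lemma 8(3), the infimum of the lsc function $\rho(x,\cdot)$ over $[x,y]$ is $0$. So $M(x)$ meets $[x,y]$.

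Conversely, take $z\in M(x)$ with $z\ge x$. If $z\ge y$, then (11) and stability of $y$ give $\rho(x,y)=0$, and we are done. If $z<y$, it suffices by Proposition 7 to show that $K=[z,y]$ drains to $y$.

Let $\pi$ be the projection onto $K$. We have $\sigma_+(y)\ge0$, and $\sigma_-(z)\ge0$ by (12). So (11) gives
$$\rho(v,\pi w)\le\rho(v,w)\qquad(v\in K,\ w\in\mathbb R).$$
Let $v\in[z,y)$. If $v$ is unstable, take $w\in M(v)$. Then $\pi w\in M(v)\cap K$ and $\pi w\ne v$, so (2) holds at $v$.

If $v$ is stable, then $\sigma_+(v)=0$. So there are $w_k>v$ with $\rho(v,w_k)/(w_k-v)\to0$. The sequence $w_k$ is bounded because $F$ is bounded below. Therefore $(w_k-v)/(\pi w_k-v)$ is bounded, and the points $\pi w_k$ give (2) at $v$. ∎

*Proof of Theorem 2.* Assume (S), fix $t\in J$, and put $x=u(t-)$, $v=u(t)$, $y=u(t+)$. The point $x$ is stable if $t>a$, and $y$ is stable if $t<b$. By Theorem 1 and Proposition 7, we must show that $x\rightsquigarrow v\rightsquigarrow y$ is equivalent to the stated jump conditions.

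*Necessity.* Lemma 8(3) excludes reversals, so $v$ lies between $x$ and $y$. Since $t\in J$, it follows that $x\ne y$. Say $x<y$. Lemma 8(1) gives (J1), and Proposition 9 gives (J2).

For (J3), let $t>a$ and $y_0=v$. Suppose $y_k\ge x$ and $x\rightsquigarrow y_k$. If $y_k=x$, put $y_{k+1}=x$, which is allowed because $x$ is stable. Otherwise apply Lemma 6(1) to the last steps of chains from $x$ to $y_k$. This gives $y_{k+1}$ with $x\rightsquigarrow y_{k+1}$ and $y_k\in M(y_{k+1})$. By Lemma 8(3), $y_{k+1}\in[x,y_k]$.

*Sufficiency.* If $t=a$, then $x=v$ and Proposition 9 applies. Let $t>a$. The sequence in (J3) converges to some $p\in[x,v]$. By Lemma 6(3), $p$ is stable and $p\rightsquigarrow v$. Since $x\in M(x)$, Proposition 9 gives $x\rightsquigarrow p$ (trivially so if $p=x$). Hence $x\rightsquigarrow v$.

If $v=y$, we are done. Otherwise $t<b$, so $y$ is stable. We have $\sigma_-(v)\ge0$, by stability if $v=x$ and by Lemma 8(2) otherwise. So if $M(v)$ contains a point less than $v$, it also contains $v$. In every case $M(v)$ contains a point $\ge v$, and Proposition 9 gives $v\rightsquigarrow y$. ∎

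## 6. Proof of Theorem 3

After a reflection if necessary, there are $x<v<z$ with $D(x,z)<D(x,v)+D(v,z)$. Replace $z$ by a minimizer of $w\mapsto D(x,w)+N(w-z)^2$, with $N$ large. The strict inequalities persist. There is now a quadratic polynomial $Q\ge-D(x,\cdot)$ with $Q(z)=-D(x,z)$.

Choose $m\in\mathbb R$ and $\eta\in(0,\alpha_+)$ such that
$$\max\{-D(x,v),-D(x,z)\}<m<D(v,z)-D(x,z)-\eta(z-v).$$
Consider the constraints
$$\begin{aligned}W(w)&\ge-D(x,w)&&\text{for all }w,\\W(w)&>-D(x,z)&&\text{for }w\le v,\\W(w)&\ge m-D(v,w)+\eta(w-v)&&\text{for }w\ge v.\end{aligned}$$
They are satisfied by the constant $0$ near $x$, by the constant $m$ near $v$, by $Q$ near $z$, and by $w^2+|m|+1$ everywhere. They are preserved by pointwise convex combinations. Gluing with cutoff functions gives a smooth $W$, quadratic near infinity, that satisfies the constraints and has
$$W(x)=0,\qquad W(v)=m,\qquad W(z)=-D(x,z).$$

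Take $E=W$. The first constraint shows that $x$ is stable and $z\in M(x)$. By Lemma 6(2), $z\rightsquigarrow y$ for some stable $y$. Since $W(y)\le W(z)$, the second constraint gives $y>v$.

Fix $t_0\in(a,b)$. By (6), the curve equal to $x$ on $[a,t_0]$ and to $y$ on $(t_0,b]$ is a VE solution. It jumps across $v$, where the third constraint gives $\sigma_+(v)\ge\eta>0$. ∎

## 7. Proof of Theorem 4

Part 1 is an analogue of Middleton's no-passing rule [3]. Superscripts indicate the energy. By (3),
$$\sigma^1_+=\sigma^2_++g,\qquad\sigma^2_-=\sigma^1_-+g.$$

**Step 1: jumps preserve the order.** Fix $t<b$, and put $x_i=u_i(t-)$ and $y_i=u_i(t+)$. For the energy $E_i$, the point $y_i$ is stable and $x_i\rightsquigarrow y_i$. Suppose $x_1\le x_2$ but $y_2<y_1$.

Since $\sigma^1_+(y_2)>0$, Lemma 8(1) forces $y_2<x_1$. Symmetrically, $y_1>x_2$. So $u_1$ jumps up and $u_2$ jumps down.

Proposition 9 gives $z_1\in M^1(x_1)$ with $z_1\ge x_1$. By (12), $\sigma^2_-(z_1)>0$. The mirror image of Lemma 8(1) then shows $z_1\notin(y_2,x_2]$, so $z_1>x_2$. Symmetrically, there is $z_2\in M^2(x_2)$ with $z_2<x_1$.

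Test the minimality of each $z_i$ against the other point and add the two inequalities:
$$g(t)(z_1-z_2)+[D(x_1,z_1)-D(x_2,z_1)]+[D(x_2,z_2)-D(x_1,z_2)]\le0.$$
The first term is positive, and both brackets are nonnegative by (H3). This is a contradiction.

**Step 2: a barrier.** Let $u$ be a VE solution, $t<b$ and $x=u(t+)$. We claim that if $\sigma_+(t,x)>0$, then $u(r)\le x$ for all $r>t$ close to $t$.

Put $L_r=\operatorname{Var}_\Psi(u;(t,r])$. Jump costs dominate $\Psi$, so (1) gives
$$E(t,u(r))+L_r\le E(t,x)+\int_t^r\big[P(\tau,u(\tau))-P(\tau,u(r))\big]d\tau\le E(t,x)+C(r-t)L_r.$$
Also $L_r\ge\Psi(u(r)-x)$. If $u(r)>x$ and $C(r-t)<1$, it follows that
$$\sigma_+(t,x)\le C\alpha_+(r-t)+\frac{\delta(x,u(r))}{u(r)-x}.$$
Since $x$ is stable, (H2) makes this impossible for $r$ close to $t$.

**Step 3: comparison.** Suppose the set $\{t\in[a,b):u_1(t+)>u_2(t+)\}$ is nonempty, with infimum $t_0$. Then $u_1(t_0-)\le u_2(t_0-)$, so Step 1 gives $u_1(t_0+)\le u_2(t_0+)$. By right continuity and the definition of $t_0$, these two values are equal, say to $x$.

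Since $x$ is stable for both energies, $\sigma^1_+(t_0,x)>0$ and $\sigma^2_-(t_0,x)>0$. Step 2 and its mirror image give $u_1\le x\le u_2$ just after $t_0$. This contradiction proves part 1.

**Step 4: generic uniqueness.** Call $\lambda$ *exceptional* if two solutions $u,\tilde u$ with the given initial value satisfy $u(t+)<\tilde u(t+)$ for some $t<b$. By right continuity, there are then rationals $t,q$ with $u(t+)<q<\tilde u(t+)$. By part 1, distinct values of $\lambda$ cannot share a pair $(t,q)$. So the exceptional set is countable.

For any other $\lambda$, all solutions have the same left and right limits on $[a,b)$. By Theorem 2, the jump times are exactly those where these limits differ. This proves part 2. ∎

## 8. Comparison with Minotti's theorem

In the setting and notation of [4], $\sigma_+=W'_{\mathsf{ir},\delta}-\ell+\alpha_+$ and $\sigma_-=\ell+\alpha_--W'_{\mathsf{sl},\delta}$.

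Let $y$ be the endpoint of an upward jump. If $y$ is stable, Lemma 8(2) and (H2) give
$$0\le\sigma_+(y)\le F'(y)+\alpha_+\le0.\tag{13}$$
If $y$ is unstable, then $\sigma_+(y)<0$, because $\sigma_-(y)>0$. So Theorem 2 gives (a) and (c). By (F), (13) and continuity, it also gives (b), except at times when $u$ jumps in the opposite direction.

Conversely, Minotti's sufficient conditions imply all the conditions of Theorem 2, except (J2) at $a$ and (J3) at $b$.

The examples below show that these exceptions occur. In all of them $W(x)=\frac14(x^2-1)^2$.

**Example 1 (the admissible jump values).** Let $\delta(x,z)=\frac\mu2(z-x)^2$ with $0<\mu<\frac23$. Put $r=\sqrt{1-\mu}$, $\ell\equiv\alpha_++\mu r$ and $G(w)=W(w)-\mu rw$. Then
$$F(w)+D(-r,w)-F(-r)\ge\tfrac14(w^2-r^2)^2,$$
with equality for $w\ge-r$. Hence $M(-r)=\{-r,r\}$. The function $G$ has strict local minima at $-r$ and at some $y>1$, and one local maximum between them.

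Set $z_0=r$. By Lemma 8(2) and strict convexity of $G$ on $[r,\infty)$, we get inductively $M(z_k)=\{z_{k+1}\}$, where
$$G'(z_{k+1})+\mu(z_{k+1}-z_k)=0,\qquad z_k\uparrow y.$$
So $y$ is stable and $-r\rightsquigarrow y$.

Suppose $v\in(-r,y)$ satisfies (J3), with a sequence converging to $p$. Then $p$ is stable and $-r\rightsquigarrow p$. If $p>-r$, then (7) and (13) give $G(p)\le G(-r)$ and $G'(p)=0$, which is impossible in $(-r,y)$. So $p=-r$. Since $G>G(-r)$ just to the right of $-r$, (7) shows that the sequence reaches $-r$ in finitely many steps.

Therefore the admissible values of $u(t)$ at a jump from $-r$ to $y$ are exactly
$$-r,\ z_0,\ z_1,\ z_2,\ \dots,\ y.$$
The necessary conditions of [4] allow all of $[-r,y]$. At interior times, the sufficient conditions allow only $-r$ and $y$.

Moreover, the curve with $u=-r$ on $[a,b)$ and $u(b)=0$ meets the sufficient conditions of [4]. It violates (J3), so it is not a VE solution.

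**Example 2 ((J2) is needed).** Take $\ell=0$, $\alpha_\pm=\frac1{32}$ and $\delta(x,z)=\frac5{16}(z-x)^2$. Then
$$\sigma_\pm(0)=\tfrac1{32}+\min_{\theta>0}\big(\tfrac14\theta^3-\tfrac3{16}\theta\big)=-\tfrac1{32}.$$
By symmetry and Lemmas 6 and 8, $0\rightsquigarrow y$ for some stable $y>0$. Since $\sigma_+$ is upper semicontinuous, $\sigma_+\le0$ on $[-\varepsilon,y]$ for small $\varepsilon>0$. The curve with $u(a)=-\varepsilon$ and $u=y$ on $(a,b]$ therefore meets the sufficient conditions of [4].

However, in the minimization defining $M(-\varepsilon)$, each $z>0$ is beaten by $-z$, and each $z\in(-\varepsilon,0]$ is beaten by $-\varepsilon$. The point $-\varepsilon$ itself is unstable. So (J2) fails, and the curve is not a VE solution.

**Example 3 ((b) is not necessary).** Take $\alpha_\pm=\frac1{32}$ and $\ell(t)=W'(t)+\frac1{32}$ on a small interval around $0$. Let $\delta(x,z)$ equal $\frac12(z-x)^2$ for $z\ge x$, and $\frac5{16}(z-x)^2$ for $z\le x$.

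Since $W''\ge-1$, we have $\sigma_+(t,x)=W'(x)-W'(t)$. For $t\le0$,
$$\sigma_-(t,t)=\tfrac1{16}+\inf_{\theta>0}\big\{(\tfrac32t^2-\tfrac3{16})\theta-t\theta^2+\tfrac14\theta^3\big\}\ge0,$$
with equality at $t=0$, $\theta=\frac12$. Thus $u(t)=t$ is stable for $t\le0$, and $-\frac12\in M_0(0)$.

At time $0$, Lemmas 6 and 8 give $0\rightsquigarrow y$ for a stable $y\le-\frac12$. The mirror image of (13) gives $W'(y)=\frac1{16}$, so $y<-1/\sqrt3$.

For small $t>0$, define $u(t)$ near $y$ by $W'(u(t))=\ell(t)+\frac1{32}$. This branch is decreasing. It is stable, because $\sigma_+=\frac1{16}$ on it and $W$ is convex to its left. Conditions (S), (F) and (J) hold, so $u$ is a VE solution. Yet $0\in\operatorname{supp}(u')^+$ and
$$W'(u(0+))=\ell(0)+\alpha_-\ne\ell(0)-\alpha_+.$$
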